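\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Universality in the synchronization of weighted networks of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In random networks of large degree, synchronizability is known to be set approximately by the ratio of the largest to the smallest node intensity. Here we prove an asymptotically exact formula that requires no randomness of the topology. When the intensities are assigned to the nodes at random, the extreme eigenvalues of the coupling matrix solve one scalar equation. It involves only the distribution of intensities and the extreme eigenvalues of the normalized Laplacian. The formula holds whenever no group of about $\ln N$ nodes retains a finite share of its own signal, and its error term is of optimal order. It determines the prefactors of the random-network formula and gives a necessary and sufficient condition for them to equal one. We also treat correlated intensities and directed networks.
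\end{abstract}

\maketitle

Synchronization is a collective process whose dependence on network structure can be reduced to a spectral problem~\cite{msf,review}. This reduction has shown how stability is affected by shortcuts~\cite{BP}, by hubs~\cite{NMLH}, and by the coupling strengths~\cite{MZK}, which vary widely in real systems~\cite{BBPV}. Zhou, Motter, and Kurths~\cite{ZMK} found that, in random networks of large minimum degree, these effects are summarized by the mean degree and the spread of the node intensities, the intensity being the total weight of a node's inputs. Many networks of interest, however, are modular or embedded in space. They have slow collective modes that random networks lack, and it is important to know what form universality takes in their presence.

In this Letter, we show that the topology then acts through just two numbers, the extreme nontrivial eigenvalues of the normalized Laplacian. Together with the distribution of intensities, they fix the synchronizability up to a relative error that we bound at finite size. The error vanishes for every topology with minimum degree $k_{\min}\gg\ln N$. It also vanishes for $k_{\min}\gg1$ if the network has no dense cluster of logarithmic size. In particular, we find when the formula of Ref.~\cite{ZMK} is exact and what replaces it when it is not.

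Consider $N$ identical oscillators governed by
\begin{equation}
\dot{\bf x}_i={\bf F}({\bf x}_i)-\sigma\sum_jG_{ij}{\bf H}({\bf x}_j),\quad G=S(I-P).
\end{equation}
Here $S$ is the diagonal matrix of intensities $S_i>0$, and $P_{ij}\ge0$ is the share of the input of node $i$ that comes from node $j$. Thus $\sum_jP_{ij}=1$ and $P_{ii}=0$. Until stated otherwise, the network is connected and $q_iP_{ij}=q_jP_{ji}$ for a positive probability vector $q$. This is the class, singled out in Ref.~\cite{ZMK}, in which $G$ is a diagonal matrix times a symmetric one. It includes the scheme $P_{ij}=A_{ij}/k_i$ on any undirected graph with adjacency matrix $A$ and degrees $k_i$. The matrix $M_{ij}=\sqrt{q_i/q_j}\,P_{ij}$ is symmetric with norm one, and $G$ is similar to $S^{1/2}(I-M)S^{1/2}$. We write $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ for the eigenvalues of $G$, and $0=\mu_1<\mu_2\le\dots\le\mu_N$ for those of the normalized Laplacian $I-M$.

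For many oscillators, synchronization is linearly stable when $\sigma\lambda_2,\dots,\sigma\lambda_N$ all lie in an interval fixed by the dynamics~\cite{msf}. The network is then rated by the eigenratio $R=\lambda_N/\lambda_2$~\cite{BP} and the cost $C_0=\Omega/\lambda_2$~\cite{MZK}, where $\Omega$ is the mean intensity. The formula of Ref.~\cite{ZMK} reads
\begin{equation}
R=A_R\,S_{\max}/S_{\min},\qquad C_0=A_C\,\Omega/S_{\min},
\label{old}
\end{equation}
with fitted prefactors that are expected to be near one.

Earlier work controls these prefactors through the bounds~\cite{ZMK,Motter}
\begin{equation}
\begin{split}
\mu_2S_{\min}&\le\lambda_2\le S_{\min}/(1-m),\\
S_{\max}&\le\lambda_N\le\mu_NS_{\max},
\end{split}
\label{bounds}
\end{equation}
where $m=(q_i/S_i)/\sum_j(q_j/S_j)$ for a node $i$ of minimum intensity. In this form, the two bounds containing $\mu$ follow from Ostrowski's theorem~\cite{HJ}. The other two are Rayleigh quotients of a single node, with the uniform mode projected out in the case of $\lambda_2$. The eigenvalues $\mu_2$ and $\mu_N$ have been studied closely for random graphs~\cite{CLV,DM}. Unless both approach one, however, Eq.~(\ref{bounds}) leaves $R$ uncertain by a factor $\mu_N/\mu_2$. Our aim is to remove this uncertainty.

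A heuristic argument suggests the answer. If $Gx=\lambda x$, the local mean field $y=Px$ obeys $y=P\Theta y$, where $\Theta$ is diagonal with entries $S_i/(S_i-\lambda)$. If each node samples many intensities, we may replace $\Theta$ by its average $\langle\cdot\rangle$ over the nodes while keeping the spatial structure of $y$. This gives
\begin{equation}
(1-\mu)\left\langle\frac{S}{S-\Lambda}\right\rangle=1 .
\label{main}
\end{equation}
Let $\Lambda_2$ be its unique root in $(0,S_{\min})$ for $\mu=\mu_2$, with $\Lambda_2=S_{\min}$ if $\mu_2\ge1$. Let $\Lambda_N$ be its unique root above $S_{\max}$ for $\mu=\mu_N$, which exceeds one because $\mathrm{tr}\,M=0$. Secular equations of this type are known for all-to-all coupling~\cite{BF}, finite-rank perturbations~\cite{BGN}, and block models~\cite{Peixoto}, where the mean field has low rank. We shall establish Eq.~(\ref{main}) for a fixed network with no such structure.

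Next we state the result precisely. Let $I_U$ be the diagonal projector onto a set $U$ of nodes, let $p=\lceil2\ln N\rceil$, and define
\begin{equation}
\omega=\max_{|U|\le p}\|I_UM\|,\qquad h=\frac{1}{S_{\min}\langle1/S\rangle}\ge1 .
\end{equation}
Thus $\omega^2$ is the largest spectral radius of a $p\times p$ principal block of $P^2$. It measures how much of its own signal a small group recovers after two steps.

{\it Take any list of $N$ positive intensities and assign it to the nodes by a uniformly random permutation. If $\epsilon\equiv2000\sqrt h\,\omega\le1/4$, then with probability at least $1-5N^{-3}$,}
\begin{equation}
\left|\lambda_2/\Lambda_2-1\right|\le3\epsilon,\qquad
\left|\lambda_N/\Lambda_N-1\right|\le3\epsilon .
\label{thm}
\end{equation}

The error is uniform in $\mu_2$ and $S_{\max}$. Independent, identically distributed intensities are covered by conditioning on the list. The constant is not optimized and is too large to certify networks of moderate size. The proof has four steps.

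{\it (i) A fluctuation bound.} Let $V$ be a real $N\times n$ matrix and $w=\max_{|U|\le p}\|I_UV\|$. Let $\Xi$ be diagonal, with entries given by a random permutation of a list $y_1,\dots,y_N$ of zero sum, mean square $v^2$, and largest modulus $b$. We claim that, except with probability at most $nN^{-4}$,
\begin{equation}
\|V^T\Xi V\|\le2e\,\Gamma,\qquad\Gamma\equiv2v\|V\|w+bw^2 .
\label{lemma}
\end{equation}
The classical inequalities~\cite{Rud} have $\sqrt p$ times the largest row norm of $V$ in place of $w$, and would require $k_{\min}\gg\ln N$. We instead let the random matrix act on random vectors of bounded degree, an approach developed in Ref.~\cite{Fock}.

Suppose first that the entries $\xi_i$ of $\Xi$ are drawn independently from the list, and put $Y=V^T\Xi V$. Every $\mathbb R^n$-valued function $f$ of the $\xi_i$ has an orthogonal decomposition $f=\sum_Uf_U$~\cite{ES}. Here $f_U$ depends only on the $\xi_i$ with $i\in U$ and has zero mean in each of them. Let ${\cal H}_k$ contain the $f$ with $f_U=0$ for $|U|>k$. It is spanned by functions of at most $k$ variables, so $Y$ maps ${\cal H}_k$ into ${\cal H}_{k+1}$.

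For $f\in{\cal H}_p$ with $\mathbb E\|f\|^2=1$, write $(Vf)_i=\alpha_i+\beta_i$, where $\beta_i=\sum_{U\ni i}(Vf_U)_i$. Then $\alpha_i$ is independent of $\xi_i$, and orthogonality gives
\[
\sum_i\mathbb E\alpha_i^2\le\|V\|^2,\quad
\sum_i\mathbb E\beta_i^2=\sum_U\mathbb E\|I_UVf_U\|^2\le w^2 .
\]
Since $\mathbb E\xi_i\alpha_i^2=0$ and $\mathbb E\xi_i^2\alpha_i^2=v^2\mathbb E\alpha_i^2$, the Cauchy--Schwarz inequality yields
\[
|\mathbb Ef^TYf|=\Big|\sum_i\mathbb E(2\xi_i\alpha_i\beta_i+\xi_i\beta_i^2)\Big|\le\Gamma .
\]
The compression of $Y$ to ${\cal H}_p$ is symmetric, so its norm is at most $\Gamma$. A constant vector stays in ${\cal H}_p$ under $p$ applications of $Y$. Summing over a basis gives $\mathbb E\,\mathrm{tr}\,Y^{2p}\le n\Gamma^{2p}$.

To pass to permutations, we adapt Hoeffding's comparison of sampling schemes~\cite{Hoeff}. Write $\xi_i=y_{\varphi(i)}$, with $\varphi$ a uniformly random map. For each value $j$ taken by $\varphi$, choose a preimage $i$ at random and set $\tau(i)=j$. Complete $\tau$ to a permutation at random. By symmetry, $\tau$ is uniform. Given $\tau$, the event $\varphi(i)=\tau(i)$ has probability $1-(1-1/N)^N$, and the other values of $\varphi(i)$ are equally likely. Hence $\mathbb E[\xi_i|\tau]=c\,y_{\tau(i)}$ with $c=1-(1-1/N)^{N-1}\ge1/2$. By Jensen's inequality, the permuted matrix obeys $\mathbb E\,\mathrm{tr}\,Y^{2p}\le n(2\Gamma)^{2p}$. Markov's inequality and $e^{-2p}\le N^{-4}$ give Eq.~(\ref{lemma}).

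{\it (ii) Counting eigenvalues.} Fix $\lambda>0$ outside $[S_{\min},S_{\max}]$ such that
\begin{equation}
|S_i-\lambda|\ge\epsilon\lambda\quad\text{for all }i .
\label{sep}
\end{equation}
Put $\theta_i=S_i/|S_i-\lambda|$ and $u_i=\lambda/|S_i-\lambda|\le1/\epsilon$. Define $\bar\theta=\langle\theta\rangle$, $D=\langle\theta u\rangle$, and $\gamma=\epsilon D/4$, so that $\gamma\le\bar\theta/4$. If $\lambda<S_{\min}$, let $\tilde M=M$ and let ${\cal N}$ count the eigenvalues of $G$ below $\lambda$. If $\lambda>S_{\max}$, let $\tilde M=-M$ and let ${\cal N}$ count those above $\lambda$. In terms of the eigenvalues $x_l$ of $\tilde M$, we claim that with probability at least $1-N^{-3}$,
\begin{equation}
\#\{l:x_l(\bar\theta-\gamma)>1\}\le{\cal N}\le\#\{l:x_l(\bar\theta+\gamma)>1\}.
\label{count}
\end{equation}

Let $\Theta=\mathrm{diag}(\theta_i)$ and $\Xi=\Theta-\bar\theta I$, and let $n_-$ denote the number of negative eigenvalues. Sylvester's law of inertia gives ${\cal N}=n_-(\Theta^{-1}-\tilde M)$. Write $\tilde M=OXO^T$, where the diagonal matrix $X$ holds the nonzero $x_l$ and $O$ has orthonormal columns. Taking the two Schur complements of
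$\left(\begin{smallmatrix}\Theta^{-1}&O\\O^T&X^{-1}\end{smallmatrix}\right)$, we obtain
\begin{equation}
{\cal N}=n_-(X^{-1}-\bar\theta I-O^T\Xi O)-n_-(X).
\label{schur}
\end{equation}
Let $F$ be diagonal, with $F_l=\gamma$ if $|x_l|\ge1/(2\bar\theta)$ and $F_l=1/(2|x_l|)$ otherwise. Step (iii) shows that, with the stated probability,
\begin{equation}
-F\preceq O^T\Xi O\preceq F .
\label{sandwich}
\end{equation}
It then suffices to inspect the numbers $1/x_l-\bar\theta\pm F_l$. They are negative for $x_l<0$, and these cancel $n_-(X)$ in Eq.~(\ref{schur}). They are positive for $0<x_l<1/(2\bar\theta)$. For all other $x_l$ they equal $1/x_l-\bar\theta\pm\gamma$. This gives Eq.~(\ref{count}).

{\it (iii) Proof of Eq.~(\ref{sandwich}).} We apply Eq.~(\ref{lemma}) to the deterministic matrix $V=OF^{-1/2}$. By construction, $\|V\|^2\le1/\gamma$ and $VV^T\preceq2|M|+4\bar\theta^2M^2/\gamma$. A unit vector $f$ supported on at most $p$ nodes satisfies $f^T|M|f\le\|Mf\|\le\omega$. Therefore
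\[
w^2\le2\omega+4\bar\theta^2\omega^2/\gamma .
\]
The entries of $\Xi$ satisfy
\begin{equation}
v^2\le D,\quad v\bar\theta\le2\sqrt hD,\quad b\le\frac1\epsilon,\quad b\bar\theta^2\le\frac{6hD}\epsilon .
\label{four}
\end{equation}
For $\lambda>S_{\max}$ we have $u_i=\theta_i+1$, so these follow from $\langle\theta^2\rangle\le D$ and $\theta_i\le1/\epsilon$. For $\lambda<S_{\min}$ we have $\theta_i=1+u_i$, so $D=\langle u\rangle+\langle u^2\rangle$, $v^2\le\langle u^2\rangle$, and $b\le u_{\max}$. Moreover, $u_i=(\lambda/S_i)\theta_i$ and $\lambda/S_i\le h\langle\lambda/S\rangle\le hD$. Hence $\langle u^2\rangle\le hD^2$ and $u_{\max}\le2hD/\epsilon$. Equation~(\ref{four}) now follows from $v\bar\theta\le v+\langle u^2\rangle$ and $b\bar\theta^2\le2u_{\max}(1+\langle u^2\rangle)$.

With $\delta=\sqrt h\,\omega/\epsilon=1/2000$, these estimates give
\[
(v\|V\|w)^2\le8\delta+256\delta^2,\qquad bw^2\le2\delta+96\delta^2 .
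\]
Thus $2e\Gamma<1$, and Eq.~(\ref{lemma}) implies Eq.~(\ref{sandwich}).

{\it (iv) Locating $\lambda_2$ and $\lambda_N$.} Let $\Lambda$ be either root of Eq.~(\ref{main}), so that $\bar\theta(\Lambda)=1/|1-\mu|$. Take $\lambda=\Lambda/(1\pm\epsilon)$. If $\lambda$ lies on the same side of the intensities as $\Lambda$ and obeys Eq.~(\ref{sep}), then $|S_i-\Lambda|\le2|S_i-\lambda|$, and
\begin{equation}
|\bar\theta(\lambda)-\bar\theta(\Lambda)|=\Big\langle\frac{\epsilon\lambda S}{|S-\lambda||S-\Lambda|}\Big\rangle\ge\frac{\epsilon D}2=2\gamma .
\label{gap}
\end{equation}

Suppose that $\mu_2<1$. The value $\lambda=\Lambda_2/(1+\epsilon)$ always obeys Eq.~(\ref{sep}). There Eqs.~(\ref{count}) and (\ref{gap}) give ${\cal N}\le1$, so $\lambda_2\ge\lambda$. Now take $\lambda=\Lambda_2/(1-\epsilon)$. If $S_{\min}\ge(1+\epsilon)\lambda$, the same equations give ${\cal N}\ge2$, so $\lambda_2<\lambda$. If not, Eq.~(\ref{bounds}) gives $\lambda_2\le(1+\epsilon)\lambda/(1-m)$. For $\mu_2\ge1$, Eq.~(\ref{bounds}) directly gives $\Lambda_2\le\lambda_2\le\Lambda_2/(1-m)$.

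To bound $m$, apply Eq.~(\ref{lemma}) to the column $V=\sqrt q$ and the centered list $S_{\min}/S_j-1/h$, which has $v^2\le1/h$ and $b\le1$. Since $M\sqrt q=\sqrt q$, we have $w\le\omega$ and $q_i\le\omega^2$. It follows that $\sum_jq_jS_{\min}/S_j\ge1/(2h)$, and so $m\le2h\omega^2$. This proves the first part of Eq.~(\ref{thm}).

At the other edge, $\lambda=\Lambda_N/(1-\epsilon)$ gives ${\cal N}=0$, so $\lambda_N\le\lambda$. For $\lambda=\Lambda_N/(1+\epsilon)$, either $S_{\max}\le(1-\epsilon)\lambda$ and ${\cal N}\ge1$, or $\lambda_N\ge S_{\max}>(1-\epsilon)\lambda$. This proves the second part. We have used at most five events, each failing with probability at most $N^{-3}$. $\Box$

The synchronizability is therefore given by Eq.~(\ref{old}) with the universal prefactors
\begin{equation}
A_R=\frac{\Lambda_N}{S_{\max}}\frac{S_{\min}}{\Lambda_2},\qquad A_C=\frac{S_{\min}}{\Lambda_2},
\label{new}
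\end{equation}
up to a relative error $O(\sqrt h\,\omega)$. The parameter $\omega$ is small in three broad classes of networks.

{\it (a) Any topology of large degree.} Bounding a norm by a trace gives
\[
\omega^2\le p\max_i\sum_jP_{ij}P_{ji}\le p\max_{i,j}P_{ij}.
\]
For $P_{ij}=A_{ij}/k_i$, this is $O(\ln N/k_{\min})$.

{\it (b) Random networks.} Separating the uniform mode gives $\omega\le\max_{l\ge2}|1-\mu_l|+(p\max_iq_i)^{1/2}$. Here our error is comparable to the width of Eq.~(\ref{bounds}), and we recover the result of Ref.~\cite{ZMK}.

{\it (c) Networks without small dense clusters.} Let $P_{ij}=A_{ij}/k_i$, and suppose that every set of $s\le2p$ nodes spans at most $ds$ links. Then
\begin{equation}
\omega^2\le8d/k_{\min}.
\label{sparse}
\end{equation}
To see this, fix $U$ with $|U|\le p$. Let $U'$ contain the outside nodes with more than $2d$ neighbors in $U$. Then $|U'|<|U|$, since otherwise $U$ and $|U|$ nodes of $U'$ would span too many links. Every subset of $U\cup U'$ has a node of internal degree at most $2d$. Removing such nodes one at a time orients the links of $U\cup U'$ with out-degrees at most $2d$. Orient all other links touching $U$ toward $U$. Set $Z_{ij}=(k_ik_j)^{-1/2}$ for each oriented link $i\to j$, and $Z_{ij}=0$ otherwise. Then $I_UM=I_U(Z+Z^T)$, and
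\[
\|Zf\|^2\le\sum_i\frac{2d}{k_i}\sum_{j:\,i\to j}\frac{f_j^2}{k_j}\le\frac{2d}{k_{\min}}\|f\|^2 ,
\]
which proves Eq.~(\ref{sparse}).

For example, suppose that any $\ell$ given links are all present with probability at most $N^{-a\ell}$, for a fixed $a>0$. A union bound then allows $d=\lceil2/a\rceil$ with high probability, whatever the modular or spatial structure. For such networks the condition $k_{\min}\gg1$ is enough, and the error is $O(\sqrt{h/k_{\min}})$.

We now examine the dependence on the intensities. Let them be drawn independently from a fixed law whose support has endpoints $0<a_-<a_+<\infty$. Let $\omega\to0$, and let $\mu_2$ and $\mu_N$ denote limiting values. The average in Eq.~(\ref{main}) is monotone in $\Lambda$ on each side of the support and obeys the law of large numbers there. Hence {\it $A_R\to1$ in probability if and only if}
\begin{equation}
(1-\mu_2)\,\mathbb E\frac S{S-a_-}\le1,\quad(\mu_N-1)\,\mathbb E\frac S{a_+-S}\le1,
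\label{iff}
\end{equation}
with the convention $0\cdot\infty=0$. The first condition alone characterizes $A_C\to1$. Three distributions illustrate the possibilities, with $r=a_+/a_-$ in the first two.

(1) For a density proportional to $(S-a_-)(a_+-S)$, Eq.~(\ref{iff}) becomes $\mu_2\ge3/(r+2)$ and $\mu_N\le3r/(2r+1)$. There is a sharp transition. Beyond it, the formula $R=S_{\max}/S_{\min}$ is asymptotically exact even in strongly modular networks.

(2) For the uniform density and $0<\mu_2<1$, the number $a=1/A_C$ solves
\begin{equation}
a\ln\frac{r-a}{1-a}=(r-1)\frac{\mu_2}{1-\mu_2}.
\end{equation}
Thus $1-a\le r\exp[-(r-1)\mu_2/(1-\mu_2)]$, and $A_C$ approaches one exponentially in $r$. Take $\mu_2=0.3$, the mean-field value for a large small-world network with rewiring probability $0.3$~\cite{GGT}. At $r=10$ we get $A_C\approx1.13$, whereas Eq.~(\ref{bounds}) allows anything from $1$ to $3.3$. This offers an explanation for the collapse observed numerically in Ref.~\cite{ZMK} at these parameter values.

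(3) For a power law of exponent $\zeta>2$, the intensities are unbounded but $h\to\zeta/(\zeta-1)$, so Eq.~(\ref{thm}) still applies. Equation~(\ref{main}) gives $\Lambda_N\le S_{\max}+(\mu_N-1)\Omega$. Hence $A_R/A_C\to1$, and the topology acts only through $\mu_2$.

For any distribution and $\mu_2<1$, monotonicity and Jensen's inequality give
\begin{equation}
\mu_2S_{\min}\le\Lambda_2\le\mu_2/\langle1/S\rangle .
\label{jensen}
\end{equation}
The upper bound is approached as $\mu_2\to0$ at fixed $h$. In weakly connected networks, the relevant intensity is therefore the harmonic mean rather than the minimum.

The order of the error in Eq.~(\ref{thm}) cannot be improved. Divide the nodes into groups of size $g$, with $\ln N\le g\le N^{1/4}$, and let
\[
P=\frac{J_g-I}{2(g-1)}+\frac{J-I}{2(N-1)} .
\]
Here $J$ is the all-ones matrix and $J_g$ is its restriction to pairs in the same group. Then $\mu_2=1/2+O(1/N)$ and $\omega^2\le p/(g-1)$. Let the intensities be independently $1$ or $2$ with equal probability.

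Since $M\succeq J_g/(2g)-I/(g-1)$, each $\lambda_l$ exceeds the corresponding eigenvalue of $S^{1/2}[I-J_g/(2g)]S^{1/2}$ by at most $2/(g-1)$. This matrix is block diagonal. A block with a fraction $\phi>0$ of unit intensities has lowest eigenvalue $L(\phi)<1$, where $L+1/L=2+\phi/2$, so that $L'\le-1/6$. Likewise, $\Lambda_2=L(1/2)+O(N^{-1/3})$ with high probability.

Put $t=\frac14\sqrt{\ln N/g}$. By the entropy bound for binomial coefficients, a group has $\phi\ge1/2+t$ with probability at least $(g+1)^{-1}e^{-4g(t+1/g)^2}$. The expected number of such groups is at least of order $N^{1/4}$. The groups are independent, so at least two occur with high probability. Consequently $\lambda_2\le\Lambda_2-t/7$ for large $N$, and the error is at least a constant times $\omega$. If $g$ is any fixed multiple of $\ln N$ in this range, the error does not vanish. The logarithm in class (a) is thus necessary.

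In real networks the intensities are often correlated with the degrees~\cite{BBPV}, and links need not be reciprocal. We therefore give a deterministic version of the result. Let $P$ be any irreducible stochastic matrix with stationary vector $q$, and define $M$ as before. It still has norm one but need not be symmetric. From now on, $\langle\cdot\rangle$ is the average with weights $q_i$. For arbitrary intensities, let $U_s=\{i:S_i\le s\}$ and
\begin{equation}
\Delta=\max_s\|M\Xi_sM\|,\qquad\Xi_s=I_{U_s}-\sum_{i\in U_s}q_i\,I .
\end{equation}

This quantity is small in two natural situations. First, suppose that the nodes are divided into modules with the same $q$-weighted distribution of intensities. Let $\Pi$ project onto the span of the restrictions of $\sqrt q$ to the modules. Then $\Pi\Xi_s\Pi=0$, and so $\Delta\le2\|M-\Pi M\Pi\|$. A single module covers the random networks of Ref.~\cite{ZMK}, with any correlation between intensity and degree.

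Second, suppose that the intensities are randomly permuted, and let $\omega$ be the larger of its values for $M$ and $M^T$. Apply Eq.~(\ref{lemma}) with $V=(M^T,M)$ to each of the fewer than $N$ nontrivial sets $U_s$. This gives $\|M(I_{U_s}-|U_s|I/N)M\|\le8e\omega$. Changing the centering at most doubles the bound, because $\sqrt q$ is a left and right fixed vector of $M$. Hence $\Delta\le44\omega$ with probability at least $1-2N^{-2}$.

For complex $z$, put $\vartheta(z)=\langle S/(S-z)\rangle$ and $B(z)=\max_i|S_i/(S_i-z)|$. Let $s_{\min}$ denote the smallest singular value. {\it Every eigenvalue $z$ of $G$ is either an intensity or satisfies}
\begin{equation}
s_{\min}[I-\vartheta(z)M]\le4B(z)\sqrt\Delta .
\label{dir}
\end{equation}
{\it Suppose that a simple closed curve neither meets nor encloses an intensity, and that Eq.~(\ref{dir}) fails along it. Then it encloses as many eigenvalues of $G$ as zeros of $\prod_l[1-(1-\mu_l)\vartheta(z)]$.} For normal $P$, the left side of Eq.~(\ref{dir}) is $\min_l|1-(1-\mu_l)\vartheta(z)|$. The same scalar equation thus governs complex spectra, although here we obtain only an enclosure and a count.

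For the proof, let $\Xi$ be diagonal with entries $S_i/(S_i-z)-\vartheta$. Summation by parts writes $\Xi$ as a combination of the $\Xi_s$. The coefficients are the increments of $s/(s-z)$ between consecutive intensities. These values lie in the disk of radius $B$, in order along a circle or a line. The moduli of the increments therefore sum to at most $7B$. For a circle this is the perimeter bound for a convex polygon, and for a line there are at most two monotone branches. Hence
\begin{equation}
\|M\Xi M\|\le7B\Delta .
\label{abel}
\end{equation}
Suppose that Eq.~(\ref{dir}) fails, and put $T=M(I-\vartheta M)^{-1}$. Since $\|\Xi\|\le2B$, we have $\|(\Xi T)^2\|\le14B^2\Delta/s_{\min}^2<1$. Thus
\[
I-(\vartheta I+t\Xi)M=(I-t\Xi T)(I-\vartheta M)
\]
is invertible for $0\le t\le1$. At $t=1$ its determinant is $\det(G-z)/\det(S-z)$, which proves the enclosure. The count follows because the winding number of the determinant along the curve does not depend on $t$. $\Box$

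For symmetric $M$ we again obtain both extreme eigenvalues. {\it If $\Delta\to0$ and $\max_iq_i\to0$ while $h$ and $1/\mu_2$ stay bounded, then $\lambda_2/\Lambda_2\to1$ and $\lambda_N/\Lambda_N\to1$, with all averages weighted by $q$.}

To prove this, fix $\epsilon\le1/4$ and consider the values of $\lambda$ used in step (iv), at which $B\le2/\epsilon$. The number ${\cal N}$ counts the eigenvalues of $\Theta^{1/2}\tilde M\Theta^{1/2}$ above one. Discard the modes of $\tilde M$ with $|x_l|\le\Delta^{1/3}$, which moves these eigenvalues by at most $B\Delta^{1/3}$. For the remaining eigenvectors $O$, Eq.~(\ref{abel}) gives $\|O^T\Theta O-\bar\theta I\|\le7B\Delta^{1/3}$. By Ostrowski's theorem, the ordered eigenvalues of $\Theta^{1/2}\tilde M\Theta^{1/2}$ then lie within $9B\Delta^{1/3}$ of the numbers $\bar\theta x_l$.

On the other hand, Eq.~(\ref{gap}) keeps $\bar\theta(\lambda)/\bar\theta(\Lambda)$ away from one. Indeed, $D/\bar\theta\ge1$ at the upper edge, and $D/\bar\theta\ge\langle u\rangle\ge\mu_2/(2h)$ at the lower edge by Eq.~(\ref{jensen}). The counts in step (iv) therefore hold for large $N$. Finally, $m\le h\max_iq_i\to0$, and $\epsilon$ is arbitrary. $\Box$

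This version includes unweighted networks, where $S_i=k_i$. For mean degree $K$ we have $h=K/k_{\min}$, and Eq.~(\ref{main}) reads $(1-\mu)\sum_ik_i^2/(k_i-\Lambda)=NK$.

In summary, we have proved that universality in the synchronization of weighted networks does not rest on a random topology. If small groups of nodes do not trap their own signal and the intensities are assigned at random, the eigenratio and the cost are fixed by $\mu_2$, $\mu_N$, and the distribution of intensities. Equation~(\ref{new}) replaces the earlier bounds by an asymptotically exact formula, and Eq.~(\ref{iff}) tells when the extreme intensities alone suffice. Once the two normalized eigenvalues of a substrate network are known, the effect of any such weighting follows from a single scalar equation. The case in which dense clusters of logarithmic size dominate remains open.

\begin{thebibliography}{99}
\bibitem{msf} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. {\bf 80}, 2109 (1998).
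\bibitem{review} A. Arenas, A. D\'iaz-Guilera, J. Kurths, Y. Moreno, and C. Zhou, Phys. Rep. {\bf 469}, 93 (2008).
\bibitem{BP} M. Barahona and L. M. Pecora, Phys. Rev. Lett. {\bf 89}, 054101 (2002).
\bibitem{NMLH} T. Nishikawa, A. E. Motter, Y.-C. Lai, and F. C. Hoppensteadt, Phys. Rev. Lett. {\bf 91}, 014101 (2003).
\bibitem{MZK} A. E. Motter, C. Zhou, and J. Kurths, Europhys. Lett. {\bf 69}, 334 (2005); Phys. Rev. E {\bf 71}, 016116 (2005).
\bibitem{BBPV} A. Barrat, M. Barth\'elemy, R. Pastor-Satorras, and A. Vespignani, Proc. Natl. Acad. Sci. U.S.A. {\bf 101}, 3747 (2004).
\bibitem{ZMK} C. Zhou, A. E. Motter, and J. Kurths, Phys. Rev. Lett. {\bf 96}, 034101 (2006).
\bibitem{Motter} A. E. Motter, New J. Phys. {\bf 9}, 182 (2007).
\bibitem{HJ} R. A. Horn and C. R. Johnson, {\it Matrix Analysis} (Cambridge University Press, 1985), Sec.~4.5. Ostrowski's theorem states that, for symmetric $X$ and positive definite $C$, the $l$th eigenvalue of $C^{1/2}XC^{1/2}$ is that of $X$ times a number between the extreme eigenvalues of $C$.
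\bibitem{CLV} F. Chung, L. Lu, and V. Vu, Proc. Natl. Acad. Sci. U.S.A. {\bf 100}, 6313 (2003).
\bibitem{DM} A. Dogon and G. Maor, arXiv:2611.09732.
\bibitem{BF} A. Bovier and A. Faggionato, Ann. Appl. Probab. {\bf 15}, 1997 (2005).
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi, Adv. Math. {\bf 227}, 494 (2011).
\bibitem{Peixoto} T. P. Peixoto, Phys. Rev. Lett. {\bf 111}, 098701 (2013).
\bibitem{Rud} M. Rudelson, J. Funct. Anal. {\bf 164}, 60 (1999); J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012).
\bibitem{Fock} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, and R. Wang, arXiv:2610.01982.
\bibitem{ES} B. Efron and C. Stein, Ann. Stat. {\bf 9}, 586 (1981).
\bibitem{Hoeff} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\bibitem{GGT} C. Grabow, S. Grosskinsky, and M. Timme, Phys. Rev. Lett. {\bf 108}, 218701 (2012).
\end{thebibliography}

\end{document}
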